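\documentclass[11pt]{amsart}

\usepackage[a4paper,hmargin=3.5cm,vmargin=4cm]{geometry}
\usepackage{amsfonts,amssymb,amstext,mathrsfs,times,titlesec}

\titleformat{\section}{\filcenter\bfseries\large}{\thesection{.}}{0.2cm}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\Pcal{\mathcal{P}}
\newcommand\Agot{\mathfrak{A}}
\newcommand\Mgot{\mathfrak{M}}
\newcommand\Ngot{\mathfrak{N}}
\newcommand\ggot{\mathfrak{g}}
\newcommand\igot{\mathfrak{i}}
\newcommand\di{\partial}
\newcommand\Flux{\mathrm{Flux}}
\newcommand\dist{\mathrm{dist}}
\newcommand\Id{\mathrm{Id}}

\begin{document}

\thispagestyle{empty}

\begin{center}
{\bf\LARGE An elementary proof of the parametric h-principle\\ \vspace{2mm}
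for minimal surfaces and null curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{7mm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
Forstneri\v c and L\'arusson proved that, for every open Riemann surface $M$ and every $n\ge3$, the inclusion of the space of real parts of nonflat holomorphic null curves $M\to\C^n$ into the space of nonflat conformal minimal immersions $M\to\R^n$ satisfies the parametric h-principle with approximation, and is therefore a weak homotopy equivalence. We give a short proof of their theorem (see Theorems \ref{th:WHE} and \ref{th:PHP}) from Mergelyan's theorem for scalar functions and the contraction principle. The Weierstrass data are multiplied by exponentials of skew-symmetric matrices, and one explicit oscillating function makes the period problem almost linear on balls of any size. The same argument shows that the first space is a strong deformation retract of the second, even when $M$ has infinite topological type (see Theorem \ref{th:SDR}).

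\vspace*{0.1cm}
\noindent{\bf Keywords}\hspace*{0.1cm} Riemann surface, minimal surface, null curve, h-principle, period map.

\vspace*{0.1cm}
\noindent{\bf MSC (2020)}\hspace*{0.1cm} Primary 53A10. Secondary 30E10, 30F30, 55P10.

\vspace*{0.1cm}
\noindent{\bf }\hspace*{0.1cm} }
\end{quote}


\section{Introduction}\label{sec:intro}

A minimal surface is the real part of a holomorphic null curve exactly when its flux vanishes. The parametric h-principle of Forstneri\v c and L\'arusson \cite{FL} says that the flux can be deformed to zero in compact families of nonflat surfaces. The purpose of this paper is to prove it by classical function theory in one variable.

We first fix the terminology. Let $M$ be an open Riemann surface, let $n\ge 3$, and let $\theta$ be a holomorphic $1$-form without zeros on $M$ (see \cite[\S 26]{Forster}). Write
\[
	\Agot_*=\{z\in\C^n\setminus\{0\}: z_1^2+\cdots+z_n^2=0\}.
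\]
A smooth map $u\colon M\to\R^n$ is a conformal minimal immersion precisely when $2\di u/\theta$ is a holomorphic map into $\Agot_*$ (see \cite{Osserman}). A holomorphic map $F\colon M\to\C^n$ is a {\em null curve} when $dF/\theta$ has values in $\Agot_*$. We call a holomorphic map $f\colon M\to\C^n$ {\em nonflat} if its image lies in no complex line through the origin. We apply the same word to $u$ and $F$ when $2\di u/\theta$ and $dF/\theta$, respectively, are nonflat. Equivalently, $u(M)$ lies in no affine $2$-plane, and $F(M)$ lies in no affine complex line. As in \cite{FL}, the spaces of nonflat conformal minimal immersions and of nonflat null curves are denoted by $\Mgot_*(M,\R^n)$ and $\Ngot_*(M,\C^n)$, and all mapping spaces have the compact-open topology.

We take $M$ to be connected throughout. For a disconnected surface, nonflatness is required on each component, and the results follow by treating the components separately.

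The theorem to be proved is \cite[Theorem 1.1]{FL}.

\begin{theorem}[Forstneri\v c and L\'arusson]\label{th:WHE}
For any open Riemann surface $M$ and any $n\ge3$, the inclusion
\[
	\Re\Ngot_*(M,\C^n)\hookrightarrow\Mgot_*(M,\R^n)
\]
is a weak homotopy equivalence.
\end{theorem}

We prove it in the stronger form of the parametric h-principle with approximation, for arbitrary compact Hausdorff parameter spaces \cite[Theorem 4.1]{FL}. This is Theorem \ref{th:PHP} below, and Sections \ref{sec:prelim}--\ref{sec:PHP} contain its complete proof.

The case of a single surface in $\R^3$ is due to Alarc\'on and Forstneri\v c \cite{AF18}. The proof of the general case in \cite{FL} is an induction over the sublevel sets of a Morse function, with a noncritical case and two critical cases. It uses the parametric Oka principle for $\Agot_*$, the parametric convex integration lemma, period dominating sprays, and Mergelyan approximation for families of generalized minimal immersions. Alarc\'on and L\'arusson \cite{AL17} simplified the deduction of Theorem \ref{th:WHE} by showing that the period map is a Serre fibration, but their proof of this property follows the same scheme. So does the control of the flux in \cite{AL25}. The Oka principle and convex integration also underlie the recent work \cite{AF26} on families of complex structures. For an account of these methods, see \cite{AFL21}.

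Our proof rests on two observations. First, if $A$ is a holomorphic map from $M$ to the skew-symmetric matrices and $f\colon M\to\Agot_*$ is holomorphic, then $e^Af$ again maps all of $M$ to $\Agot_*$. Working with $A$, we never have to extend or approximate a map into the quadric, and Oka theory is not needed. Second, there is a loop $\psi$ in $\C$ which has mean value $1$, while $\psi^2,\psi^3,\ldots$ all have mean value $0$. If a function $w$ runs rapidly through this loop along an arc, then
\[
	\int (e^{wB}-I)f\theta\ \approx\ \int Bf\theta
\]
on that arc, even for large $B$. Large changes of periods are thereby reduced to a linear problem, and one application of the contraction principle makes them exact (Lemma \ref{lem:main}). This lemma is the whole induction step. It has no cases, and the only function that it approximates along with the oscillation is a scalar one, independent of the parameter.

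Several of the ingredients have a history. Correcting periods by exponential factors goes back to Gunning and Narasimhan \cite{GN} and Kusunoki and Sainouchi \cite{KS}. Scalar multipliers were used by Alarc\'on, Forstneri\v c and L\'opez \cite{AFL19} for one-parameter families of full forms. The L\'opez--Ros deformation \cite{LR}, which appears with parameters in \cite{AL25}, is multiplication by a map into $SO(2,\C)$. Lemma \ref{lem:linear} is an infinitesimal form of the period dominating sprays of \cite[Lemma 5.1]{AF14}, and Proposition \ref{prop:periods} is a version of the fibration theorem of \cite{AL17}. Running quickly through a loop with a given mean is the basic idea of Gromov's convex integration \cite{Gromov}, although we use no theorem from that theory. What we add is the particular loop $\psi$ and its use to linearize the period map.

The last two sections contain further applications. In Section \ref{sec:data} we recover the second theorem of \cite{FL}, which compares the spaces above with the space $\Oscr(M,\Agot_*)$ of all holomorphic maps $M\to\Agot_*$.

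\begin{theorem}[Forstneri\v c and L\'arusson]\label{th:data}
The maps $u\mapsto 2\di u/\theta$ and $F\mapsto dF/\theta$ are weak homotopy equivalences from $\Mgot_*(M,\R^n)$ and $\Ngot_*(M,\C^n)$, respectively, to $\Oscr(M,\Agot_*)$.
\end{theorem}

In Section \ref{sec:strong} we let the speed of the oscillation depend on the parameter and obtain the following result.

\begin{theorem}\label{th:SDR}
For any open Riemann surface $M$ and any $n\ge3$, the space $\Re\Ngot_*(M,\C^n)$ is a strong deformation retract of $\Mgot_*(M,\R^n)$.
\end{theorem}

For $M$ of finite topological type this is part of \cite[Corollary 6.2]{FL}, where it is proved by means of absolute neighborhood retracts. For infinite type it appears to be new. Our method uses the group action on the null quadric, and we do not treat the general Oka cones of \cite[Section 5]{FL}.


\section{Preliminaries}\label{sec:prelim}

Let $\ggot$ be the space of complex skew-symmetric $n\times n$ matrices. Their exponentials lie in $SO(n,\C)$, a closed group of matrices that preserves $\Agot_*$. We use the Euclidean norm for vectors and the operator norm for matrices, and $\|\cdot\|_S$ is the supremum norm on a set $S$. A {\em family} always depends continuously on its parameter.

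Homology is taken with real coefficients. We regard $H^1(M,\C^n)$ as the space of $\R$-linear maps $H_1(M)\to\C^n$, with the topology of pointwise convergence. A class {\em vanishes on} $S\subset M$ if it is zero on every closed curve in $S$. The {\em period class} $\Pcal(f)\in H^1(M,\C^n)$ of a holomorphic map $f\colon M\to\C^n$ is given by
\[
	\Pcal(f)(C)=\int_C f\theta .
\]
If $u$ is a conformal minimal immersion and $f=2\di u/\theta$, then $du=\Re(f\theta)$, so
\[
	\Pcal(f)=\igot\,\Flux(u),\qquad \igot=\sqrt{-1},
\]
for a real class $\Flux(u)$, the {\em flux} of $u$. It vanishes if and only if $u$ is the real part of a null curve. Conversely, if $f\in\Oscr(M,\Agot_*)$ and $\Re\Pcal(f)=0$, then $u=\int\Re(f\theta)$ is a conformal minimal immersion with $2\di u=f\theta$.

A compact set $S\subset M$ is {\em Runge}, or $\Oscr(M)$-convex, if no component of $M\setminus S$ is relatively compact. We need one approximation theorem, Bishop's extension of Mergelyan's theorem to Riemann surfaces \cite{Bishop}.

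\begin{theorem}[Mergelyan, Bishop]\label{th:Mergelyan}
If $S\subset M$ is a compact Runge set, then every continuous function $S\to\C$ that is holomorphic in the interior of $S$ is a uniform limit on $S$ of functions in $\Oscr(M)$.
\end{theorem}

Fix a smooth triangulation of $M$. It can be chosen so that a given compact smoothly bounded domain is a subcomplex \cite[\S 10]{Munkres}. By a {\em complex} we mean a finite subcomplex. Note that
\begin{equation}\label{eq:Runge}
	\text{a complex $S$ is Runge if and only if $H_1(S)\to H_1(M)$ is injective.}
\end{equation}
Indeed, the kernel is $H_2(M,S)$ since $H_2(M)=0$. A relative $2$-cycle is a finite sum of positively oriented triangles whose coefficient is constant on each component of $M\setminus S$, so a nonzero one exists exactly when some component is relatively compact. Filling in these finitely many components turns any complex into a Runge complex. Hence every Runge complex is the first term of an increasing sequence of Runge complexes whose interiors cover $M$.

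Homology bases of the following kind are standard in this subject (compare \cite[Section 3]{AFL19}).

\begin{lemma}\label{lem:basis}
Let $K\subset L$ be Runge complexes. There are integers $0\le m\le l$, closed edge paths $C_1,\ldots,C_l$ in $L$, and oriented edges $e_1,\ldots,e_l$ with the following properties.
\begin{itemize}
\item[\rm (a)] $C_1,\ldots,C_l$ form a basis of $H_1(L)$. The paths $C_1,\ldots,C_m$ lie in $K$, and $e_j\not\subset K$ for $j>m$.
\item[\rm (b)] $C_j$ passes through $e_j$ once, in the positive direction, and through no $e_k$ with $k\ne j$.
\item[\rm (c)] The graph $\Gamma=C_1\cup\cdots\cup C_l$ and the complex $K\cup\Gamma$ are Runge.
\end{itemize}
\end{lemma}

\begin{proof}
Extend a maximal forest in the $1$-skeleton of $K$ to a maximal forest $T$ in that of $L$. Each edge $e$ of $L$ outside $T$, with a fixed orientation, is completed by a path in $T$ to a cycle $C_e$, which lies in $K$ if $e$ does. As $T$ carries no cycles, every $1$-cycle $z$ in $L$ satisfies
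\begin{equation}\label{eq:cycle}
	z=\sum_{e\not\subset T} z_eC_e,
\end{equation}
where $z_e$ is the coefficient of $e$ in $z$. Thus the $C_e$ span $H_1(L)$, and those with $e\subset K$ span $H_1(K)$, which is a subspace of $H_1(L)$ by \eqref{eq:Runge}. Choose a basis $C_1,\ldots,C_m$ of $H_1(K)$ among the latter, and complete it among the former to a basis $C_1,\ldots,C_l$ of $H_1(L)$, with $C_j=C_{e_j}$. Then (a) and (b) hold. By \eqref{eq:cycle}, the $C_j$ span both $H_1(\Gamma)$ and $H_1(K\cup\Gamma)$. They are independent in $H_1(M)$ because $L$ is Runge, so (c) follows from \eqref{eq:Runge}.
\end{proof}


\section{Linearization of the period map}\label{sec:linear}

We begin with the linear problem. This is where nonflatness enters.

\begin{lemma}\label{lem:linear}
Let $e_1,\ldots,e_l$ be edges of a Runge graph $\Gamma$. For each $j$, let $\sigma_j$ be an edge path in $\Gamma$ that passes once through $e_j$ and through no $e_k$ with $k\neq j$. Let $f_p\colon M\to\C^n$ be a family of nonflat holomorphic maps, with $p$ in a paracompact Hausdorff space $P$. Then there is a family of $\C$-linear maps $B_p\colon(\C^n)^l\to\Oscr(M,\ggot)$ such that
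\begin{equation}\label{eq:B}
	\int_{\sigma_j}B_p(\zeta)f_p\theta=\zeta_j,\qquad
	\zeta=(\zeta_1,\ldots,\zeta_l)\in(\C^n)^l,\quad j=1,\ldots,l.
\end{equation}
\end{lemma}

\begin{proof}
We claim that for each $p$ the linear map
\[
	\Lambda_p\colon\Oscr(M,\ggot)\to(\C^n)^l,\qquad
	\Lambda_p(B)=\Big(\int_{\sigma_j}Bf_p\theta\Big)_{j=1,\ldots,l},
\]
is surjective. Suppose that $a_1,\ldots,a_l\in\C^n$ satisfy
\[
	\sum_{j=1}^l\int_{\sigma_j}h\,(a_j^{T}Xf_p)\,\theta=0
	\qquad\text{for all $h\in\Oscr(M)$ and $X\in\ggot$.}
\]
By Theorem \ref{th:Mergelyan}, the same holds for all continuous functions $h$ on $\Gamma$. Taking $h$ with support in the interior of $e_j$, we find that $a_j^TXf_p=0$ on $e_j$ for all $X\in\ggot$. This says that $a_j\wedge f_p=0$ on $e_j$, and hence on $M$ by the identity principle. Since $f_p$ is nonflat, $a_j=0$. The claim follows.

If $B$ is a linear right inverse of $\Lambda_q$, then $B\circ(\Lambda_p\circ B)^{-1}$ is a right inverse of $\Lambda_p$ for $p$ near $q$, and it is continuous in $p$. Convex combinations of right inverses are right inverses, so a partition of unity on $P$ gives $B_p$.
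\end{proof}

The next lemma removes the nonlinear terms of the exponential series.

\begin{lemma}\label{lem:loop}
There is a family of continuous functions $w_\nu\colon[0,1]\to\C$, $\nu\in[1,\infty)$, with $|w_\nu|\le2$ and $w_\nu(0)=w_\nu(1)=0$, such that
\[
	\lim_{\nu\to\infty}\int_0^1\big(e^{w_\nu B}-I\big)g\,ds=\int_0^1Bg\,ds
\]
uniformly for $(B,g)$ in any compact subset of $\Cscr([0,1],\ggot\times\C^n)$.
\end{lemma}

\begin{proof}
The map $\tau\mapsto\tau+\sin\tau$ is a homeomorphism of $\R$ commuting with translation by $2\pi$. Hence the formula
\[
	\psi(\tau+\sin\tau)=2e^{\igot\tau}
\]
defines a continuous $2\pi$-periodic function $\psi$. The mean value of $\psi^k$ is
\[
	\mu_k=\frac1{2\pi}\int_0^{2\pi}2^ke^{\igot k\tau}(1+\cos\tau)\,d\tau
	=\begin{cases}1,&k=1,\\ 0,&k\ge2.\end{cases}
\]
Set $w_\nu(s)=\min\{1,\nu s,\nu(1-s)\}\,\psi(\nu s)$. The first factor equals $1$ outside a set of length at most $2/\nu$. By periodicity,
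\[
	\lim_{\nu\to\infty}\int_0^1w_\nu^k\,\phi\,ds=\mu_k\int_0^1\phi\,ds
\]
for step functions $\phi$. Since $|w_\nu^k|\le2^k$, this also holds for continuous $\phi$, uniformly on compact sets of such functions. Take $\phi=B^kg$ and pass to the limit term by term in
\[
	\int_0^1\big(e^{w_\nu B}-I\big)g\,ds=\sum_{k\ge1}\frac1{k!}\int_0^1w_\nu^k\,B^kg\,ds .
\]
This is permitted because the $k$-th term is bounded by $(2\|B\|)^k\|g\|/k!$.
\end{proof}

We can now change the periods on a large complex at will, while keeping those on a smaller complex and hardly moving the map there.

\begin{lemma}\label{lem:main}
Let $K\subset L$ be Runge complexes, $P$ a compact Hausdorff space, and $\epsilon>0$. Let $f_p\colon M\to\C^n$ $(p\in P)$ be a family of nonflat holomorphic maps, and let $c_p\in H^1(M,\C^n)$ be a family of classes vanishing on $K$. Then there is a family $A_p\in\Oscr(M,\ggot)$ such that for every $p\in P$:
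\begin{itemize}
\item[\rm (i)] $\Pcal(e^{A_p}f_p)-\Pcal(f_p)-c_p$ vanishes on $L$;
\item[\rm (ii)] $\|A_p\|_K<\epsilon$;
\item[\rm (iii)] $A_p=0$ if $c_p=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C_j$, $e_j$, $\Gamma$ and $m\le l$ be as in Lemma \ref{lem:basis}. Let $B_p$ be given by Lemma \ref{lem:linear} for the paths
\[
	\sigma_j=C_j\quad(j\le m),\qquad \sigma_j=e_j\quad(j>m).
\]
Write $\zeta\in(\C^n)^l$ as $\zeta'+\zeta''$, where $\zeta'=(\zeta_1,\ldots,\zeta_m,0,\ldots,0)$.

Parameterize the edges $e_j$, $j>m$, by $[0,1]$. Let $W_\nu$ be the function on $K\cup\Gamma$ that equals $w_\nu$ on each of these edges and is zero elsewhere. It is continuous, and it vanishes on $K$, which contains the interior of $K\cup\Gamma$. By Theorem \ref{th:Mergelyan} there is $h_\nu\in\Oscr(M)$ with
\begin{equation}\label{eq:h}
	\|h_\nu-W_\nu\|_{K\cup\Gamma}<\nu^{-2}.
\end{equation}
Set
\[
	A_{\nu,p}(\zeta)=\nu^{-1}B_p(\zeta')+h_\nu B_p(\zeta'')\in\Oscr(M,\ggot).
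\]
Define an entire map $\Phi_{\nu,p}\colon(\C^n)^l\to(\C^n)^l$ with $\Phi_{\nu,p}(0)=0$ by
\[
	\Phi_{\nu,p}(\zeta)_j=\lambda_j\int_{C_j}\big(e^{A_{\nu,p}(\zeta)}-I\big)f_p\theta,
	\qquad \lambda_j=\begin{cases}\nu,&j\le m,\\ 1,&j>m.\end{cases}
\]

{\bf Claim:} as $\nu\to\infty$, we have $\Phi_{\nu,p}(\zeta)\to\zeta$ uniformly for $p\in P$ and $\zeta$ in any bounded set.

All estimates below are uniform in this sense. On $K$, \eqref{eq:h} gives
\begin{equation}\label{eq:onK}
	A_{\nu,p}(\zeta)=\nu^{-1}B_p(\zeta')+O(\nu^{-2}).
\end{equation}
For $j\le m$ the curve $C_j$ lies in $K$, so \eqref{eq:onK} and \eqref{eq:B} yield
\[
	\Phi_{\nu,p}(\zeta)_j=\int_{C_j}B_p(\zeta')f_p\theta+O(\nu^{-1})=\zeta_j+O(\nu^{-1}).
\]
On $\Gamma$ we have $A_{\nu,p}(\zeta)=W_\nu B_p(\zeta'')+O(\nu^{-1})$, and this is bounded. For $j>m$ the function $W_\nu$ vanishes on $C_j\setminus e_j$, so Lemma \ref{lem:loop} and \eqref{eq:B} yield
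\[
	\Phi_{\nu,p}(\zeta)_j=\int_{e_j}\big(e^{W_\nu B_p(\zeta'')}-I\big)f_p\theta+O(\nu^{-1})
	\longrightarrow\int_{e_j}B_p(\zeta'')f_p\theta=\zeta_j .
\]
This proves the Claim.

Let $b_p=(c_p(C_1),\ldots,c_p(C_l))$. By the Claim, the Cauchy estimates and \eqref{eq:onK}, every sufficiently large $\nu$ has the property that, for all $p\in P$,
\begin{equation}\label{eq:good}
	\|d\Phi_{\nu,p}(\zeta)-\Id\|\le\tfrac12\quad\text{and}\quad
	\|A_{\nu,p}(\zeta)\|_K<\epsilon\qquad\text{whenever }|\zeta|\le2|b_p|.
\end{equation}
Fix such a $\nu$. Then $\zeta\mapsto b_p+\zeta-\Phi_{\nu,p}(\zeta)$ is a contraction of the ball $|\zeta|\le2|b_p|$ into itself. Hence this ball contains exactly one point $\zeta_p$ with $\Phi_{\nu,p}(\zeta_p)=b_p$. The map $p\mapsto\zeta_p$ is locally bounded and has closed graph, so it is continuous.

Put $A_p=A_{\nu,p}(\zeta_p)$. The first $m$ components of $b_p$ are zero, so the factors $\lambda_j$ can be dropped from the equation $\Phi_{\nu,p}(\zeta_p)=b_p$, which is then (i). Condition (ii) is part of \eqref{eq:good}. If $c_p=0$, then $\zeta_p=0$, which gives (iii).
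\end{proof}


\section{The parametric h-principle with approximation}\label{sec:PHP}

The following is \cite[Theorem 4.1]{FL}, with the flux specified at all times.

\begin{theorem}\label{th:PHP}
Let $M$ be an open Riemann surface and $D\Subset M$ a smoothly bounded domain, possibly empty or disconnected, whose closure is Runge. Let $Q\subset P$ be compact Hausdorff spaces, and let $u_p\in\Mgot_*(M,\R^n)$ $(p\in P,\ n\ge3)$ be a family such that $\Flux(u_p)$ vanishes on $\bar D$ for all $p\in P$ and $\Flux(u_p)=0$ for all $p\in Q$. For every $\epsilon>0$ there is a family $u_p^t\in\Mgot_*(M,\R^n)$, $(p,t)\in P\times[0,1]$, such that:
\begin{itemize}
\item[\rm (1)] $u_p^t=u_p$ if $t=0$ or $p\in Q$;
\item[\rm (2)] $|u_p^t-u_p|<\epsilon$ on $\bar D$ for all $(p,t)$;
\item[\rm (3)] $\Flux(u_p^t)=(1-t)\,\Flux(u_p)$ for all $(p,t)$.
\end{itemize}
In particular, every $u_p^t$ has vanishing flux on $\bar D$, and $\Flux(u_p^1)=0$ for all $p\in P$.
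\end{theorem}

Let us first note that this contains Theorem \ref{th:WHE}.

\begin{proof}[Proof of Theorem \ref{th:WHE}]
Take for $P$ a closed ball of any dimension $k\ge0$, for $Q$ its boundary, and $D=\emptyset$. By Theorem \ref{th:PHP}, every map $P\to\Mgot_*(M,\R^n)$ that sends $Q$ into $\Re\Ngot_*(M,\C^n)$ is homotopic, relative to $Q$, to a map into this subspace. This is the compression criterion for an inclusion to be a weak homotopy equivalence.
\end{proof}

To prove Theorem \ref{th:PHP}, we apply Lemma \ref{lem:main} along an exhaustion.

\begin{proposition}\label{prop:periods}
Let $K$ be a Runge complex containing a triangle, and let $P$, $\epsilon$, $f_p$ and $c_p$ be as in Lemma \ref{lem:main}. Then there is a family of holomorphic maps $G_p\colon M\to SO(n,\C)$ such that for every $p\in P$:
\begin{itemize}
\item[\rm (i)] $G_pf_p$ is nonflat and $\Pcal(G_pf_p)=\Pcal(f_p)+c_p$;
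\item[\rm (ii)] $\|G_p-I\|_K<\epsilon$;
\item[\rm (iii)] $G_p=I$ if $c_p=0$.
\end{itemize}
\end{proposition}

\begin{proof}
The maps $g\colon K\to\C^n$ with $g(x)\wedge g(y)=0$ for all $x,y\in K$ form a closed subset $Z$ of $\Cscr(K,\C^n)$. By the identity principle, $f_p|_K\notin Z$. Decreasing $\epsilon$, we may therefore assume that
\begin{equation}\label{eq:nonflat}
	\epsilon\le\dist(f_p|_K,Z)/\|f_p\|_K,\qquad p\in P.
\end{equation}
Then $Gf_p$ is nonflat for every holomorphic matrix function $G$ with $\|G-I\|_K<\epsilon$.

Choose Runge complexes $K=K_0\subset K_1\subset\cdots$ whose interiors cover $M$. Starting with $G_p^0=I$, we construct families of holomorphic maps $G_p^j\colon M\to SO(n,\C)$ such that:
\begin{itemize}
\item[$(a_j)$] the class $c_p^j=\Pcal(f_p)+c_p-\Pcal(G_p^jf_p)$ vanishes on $K_j$;
\item[$(b_j)$] $\|G_p^j-G_p^{j-1}\|_{K_{j-1}}<2^{-j}\epsilon$ if $j\ge1$;
\item[$(c_j)$] $G_p^j=I$ if $c_p=0$.
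\end{itemize}
Suppose that this has been done up to the index $j-1$. By $(b_1),\ldots,(b_{j-1})$, the maps $G_p^{j-1}f_p$ are nonflat. Apply Lemma \ref{lem:main} to these maps, the classes $c_p^{j-1}$ and the pair $K_{j-1}\subset K_j$, choosing $A_p$ so that
\begin{equation}\label{eq:small}
	\|A_p\|_{K_{j-1}}<\log\big(1+2^{-j}\epsilon/\|G_p^{j-1}\|_{K_{j-1}}\big).
\end{equation}
Set $G_p^j=e^{A_p}G_p^{j-1}$. Then $(a_j)$ and $(b_j)$ hold. If $c_p=0$, then $c_p^{j-1}=0$ by $(c_{j-1})$, so $A_p=0$ and $(c_j)$ holds as well.

By $(b_j)$, the maps $G_p^j$ converge locally uniformly on $M\times P$. The limit $G_p$ has values in the closed set $SO(n,\C)$ and satisfies (ii), so $G_pf_p$ is nonflat. The rest of (i) follows from $(a_j)$, and (iii) follows from $(c_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:PHP}]
If $D$ is empty, let $K$ be a triangle. Otherwise, triangulate $M$ so that $\bar D$ is a complex, and enlarge it to a connected complex $K$ by repeatedly adding a shortest edge path between distinct components. This does not change $H_1$. In either case, $K$ is a connected Runge complex containing $\bar D$ and a triangle, and every $\Flux(u_p)$ vanishes on $K$.

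Let $f_p=2\di u_p/\theta$. This is a family of nonflat maps into $\Agot_*$; it is continuous because the $u_p$ are harmonic. Apply Proposition \ref{prop:periods} with the parameter space $P\times[0,1]$, a number $\delta>0$ in place of $\epsilon$, the maps $f_{p,t}=f_p$, and the classes $c_{p,t}=-\igot t\,\Flux(u_p)$. We obtain nonflat maps $G_{p,t}f_p\colon M\to\Agot_*$ with
\[
	\Pcal(G_{p,t}f_p)=\igot(1-t)\,\Flux(u_p).
\]
These periods are purely imaginary. Hence, for a fixed $x_0\in K$, the formula
\begin{equation}\label{eq:u}
	u_p^t(x)=u_p(x_0)+\int_{x_0}^x\Re(G_{p,t}f_p\theta)
\end{equation}
defines a family in $\Mgot_*(M,\R^n)$ satisfying (3). If $t=0$ or $p\in Q$, then $c_{p,t}=0$, so $G_{p,t}=I$ and (1) holds. Finally, there is a constant $\ell$ such that every point of $K$ is joined to $x_0$ by a path in $K$ on which $\int|\theta|\le\ell$. Thus $\|u_p^t-u_p\|_K\le\ell\delta\|f_p\|_K$, and (2) holds for small $\delta$.
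\end{proof}


\section{The space of Weierstrass data}\label{sec:data}

Let $\Oscr_*\subset\Oscr(M,\Agot_*)$ be the subspace of nonflat maps. Let $\Oscr_\R$ and $\Oscr_\C$ be the subspaces of $\Oscr_*$ defined by $\Re\Pcal(f)=0$ and by $\Pcal(f)=0$, respectively.

\begin{proof}[Proof of Theorem \ref{th:data}]
Fix $x_0\in M$. The maps $u\mapsto(2\di u/\theta,u(x_0))$ and $F\mapsto(dF/\theta,F(x_0))$ identify $\Mgot_*(M,\R^n)$ with $\Oscr_\R\times\R^n$ and $\Ngot_*(M,\C^n)$ with $\Oscr_\C\times\C^n$. It therefore suffices to check the compression criterion for the inclusions of $\Oscr_\R$ and $\Oscr_\C$ into $\Oscr_*$, and of $\Oscr_*$ into $\Oscr(M,\Agot_*)$. For the first two, apply Proposition \ref{prop:periods} with $K$ a triangle and with $c_{p,t}=-t\,\Re\Pcal(f_p)$ or $c_{p,t}=-t\,\Pcal(f_p)$.

For the third, let $P$ be a closed ball with boundary $Q$, and let $f_p\in\Oscr(M,\Agot_*)$ $(p\in P)$ be a family that is nonflat for $p\in Q$. By compactness, there are an open set $U\supset Q$ in $P$ and a finite set $Y\subset M\setminus\{x_0\}$ such that $f_p(Y)$ contains two independent vectors for every $p\in U$.

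Choose $X_1,\ldots,X_N\in\ggot$ whose exponentials are the rotations by $\pi/2$ in the coordinate $2$-planes. These rotations have no common eigenvector. Indeed, let $v$ be one, with $v_k\ne0$. The rotations fixing the $k$-th axis must then fix $v$. As $n\ge3$, this puts $v$ on the $k$-th axis, which is not invariant under the remaining rotations.

It follows that
\[
	\sum_{j=1}^N\big|f_p(x_0)\wedge e^{X_j}f_p(x_j)\big|>0\qquad\text{for all $p\in P$}
\]
when $x_1=\cdots=x_N=x_0$. By compactness of $P$, it also holds for some distinct points $x_1,\ldots,x_N\notin Y\cup\{x_0\}$ near $x_0$. By interpolation \cite[\S 26]{Forster}, there is $A\in\Oscr(M,\ggot)$ with $A=0$ on $Y\cup\{x_0\}$ and $A(x_j)=X_j$ for $j\ge1$. Then $e^Af_p$ is nonflat for all $p\in P$, and $e^{sA}f_p$ is nonflat for all $p\in U$ and $s\in[0,1]$. Let $\chi\colon P\to[0,1]$ be continuous, with $\chi=0$ on $Q$ and $\chi=1$ outside $U$. The homotopy $e^{t\chi(p)A}f_p$ is fixed on $Q$ and ends in $\Oscr_*$.
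\end{proof}


\section{A strong h-principle for sources of any topological type}\label{sec:strong}

To deform all surfaces at once, we need noncompact parameter spaces.

\begin{lemma}\label{lem:metric}
Lemma \ref{lem:main} and Proposition \ref{prop:periods} remain valid if $P$ is a metrizable space and $\epsilon$ is a positive continuous function on $P$.
\end{lemma}

\begin{proof}
We follow the proof of Lemma \ref{lem:main}. Lemma \ref{lem:linear} applies because $P$ is paracompact. Condition \eqref{eq:h} is convex in $h_\nu$, and a function satisfying it for one value of $\nu$ satisfies it for all nearby values. Using a partition of unity on $[1,\infty)$, we may thus choose $h_\nu$ to depend continuously on $\nu$.

Call a pair $(p,\nu)$ {\em good} if \eqref{eq:good} holds with $\epsilon=\epsilon(p)$. We have shown that, on any compact subset of $P$, all pairs with $\nu$ large enough are good. Consequently, each $q\in P$ has a neighborhood $U$ and a number $\nu_U$ such that all pairs in $U\times[\nu_U,\infty)$ are good. Otherwise there would be bad pairs $(p_k,\nu_k)$ with $p_k\to q$ and $\nu_k\to\infty$, although $\{q,p_1,p_2,\ldots\}$ is compact.

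Take a partition of unity $\{\chi_U\}$ subordinate to these neighborhoods and set $\nu(p)=\sum_U\chi_U(p)\nu_U$. This function is continuous, and $\nu(p)\ge\nu_U$ for some $U$ containing $p$, so $(p,\nu(p))$ is good. The proof of Lemma \ref{lem:main} now ends as before, with $\nu(p)$ in place of $\nu$.

In the proof of Proposition \ref{prop:periods}, the right-hand sides of \eqref{eq:nonflat} and \eqref{eq:small} are positive continuous functions of $p$, so both conditions can still be met. The convergence remains locally uniform because $\epsilon$ is locally bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:SDR}]
The space $P=\Mgot_*(M,\R^n)$ is metrizable. By Lemma \ref{lem:metric}, we can apply Proposition \ref{prop:periods} on $P\times[0,1]$, with $K$ a triangle, to the maps $f_{u,t}=2\di u/\theta$ and the classes $c_{u,t}=-\igot t\,\Flux(u)$. Formula \eqref{eq:u} then defines a continuous map $P\times[0,1]\to P$, $(u,t)\mapsto u^t$. It satisfies $\Flux(u^1)=0$, and $u^t=u$ whenever $t=0$ or $\Flux(u)=0$. Hence it is a strong deformation retraction onto $\Re\Ngot_*(M,\C^n)$.
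\end{proof}


\end{document}
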